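\documentclass[osa,twocolumn,showpacs,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Unbounded Multistability of Solitons in Optically-Induced Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly saturated solitons in a photorefractive grating are pinned by
their edges. For any grating intensity, and any bias outside a discrete
set, we prove that the continuous model has at least
$cP^{1/3}(\ln P)^{-4/3}$ different stable single-humped solitons of the
same large power $P$, with $c>0$. This holds separately for ``odd''
(on-site) and ``even'' (off-site) solitons. Each of them also generates
spectrally stable ``twisted'' modes.
\end{abstract}

\maketitle

Self-trapping of light in periodic media has long been described by the
discrete model of Christodoulides and Joseph~\cite{cj}. Gratings written
optically in a photorefractive crystal~\cite{efr,fle} call for a
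continuous model with saturable nonlinearity. In such a grating, Neshev
{\it et al.}~\cite{nesh} generated an odd soliton, an even soliton and
twisted pairs, and they found the even soliton to be unstable. Saturation
was soon seen to modify this picture. Odd and even states exchange
stability repeatedly in the saturable discrete
model~\cite{had}, and in some power windows both are
stable~\cite{nae}. Kartashov {\it et al.}~\cite{kar} computed stable even
and twisted solitons in a continuous saturable model with an additive
lattice. These stability results are numerical. Rigorous work has treated
the set of ground states in two dimensions~\cite{lin} and, for other
periodic models, chains of distant solitons~\cite{aw,bdr}.

In this Letter we prove that, in the continuous model of
Refs.~\cite{efr,nesh}, {\em the number of stable single-humped solitons of
either symmetry that carry one and the same power grows without bound}.
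We know of no earlier proof or prediction of this growth. The mechanism is
related to the front pinning of Pomeau~\cite{pom}, which makes
flat-topped solitons multistable in cubic-quintic
lattices~\cite{car,pk}. Those fronts connect two bounded states. Here
there is no flat top, and the pinned object is an {\em edge} along which
the field grows indefinitely.

Following Refs.~\cite{efr,nesh}, we describe the probe beam by
\begin{equation}\label{model}
iE_z+E_{xx}-\frac{\gamma E}{a(x)+|E|^2}=0,
\end{equation}
where $a=1+I$ and $I=I_0\cos^2\pi x$. The unit of $x$ is the grating
period $d$, and $\gamma=\gamma_{\rm nl}d^2>0$, with $\gamma_{\rm nl}$ the
coefficient of Ref.~\cite{nesh}, proportional to the bias. A soliton
$E=u(x)e^{-i\mu z}$ of power $P=\int u^2dx$ solves
\begin{equation}\label{ode}
u''=f(x,u)\equiv\frac{\gamma u}{a+u^2}-\mu u .
\end{equation}
It is {\em single-humped} if it is positive, symmetric about a point $X$,
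and monotone on each side. It is odd if $X\in\mathbb Z$ and even if
$X\in\mathbb Z+\frac12$. Its width is the distance between the two points
where $u=\frac12$. Solitons related by a phase factor or a lattice
translation are counted once. {\em Stable} means orbitally stable: a beam
that starts close to $u$ in $H^1$ stays close to
$\{e^{i\theta}u\}$ for all $z$.

We work at $0\le\mu\le\mu_0$, where $\mu_0$ is small, so that $\mu$ lies
deep in the semi-infinite gap. The positive constants $c$, $C$, $\mu_0$
depend only on $\gamma$ and $I_0$. For $|u|\le\frac12$ we have
$f_u\ge c$. Hence Eq.~(\ref{ode}) has exactly one solution $u(x;s,\mu)$
that decays at $-\infty$ and first reaches $\frac12$ at $x=-s$. It lies
between the subsolution $0$ and the supersolution
$\frac12e^{\sqrt c(x+s)}$, and uniqueness follows from the maximum
principle. By the implicit function theorem in $H^2(-\infty,0)$, the
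function $u(\cdot-s)$ is analytic in $s$, $\mu$ and $\gamma$. The
derivative $\phi=\partial_su$ is positive for $x\le-s$, because
$\phi(-s)=u'(-s)>0$. Since $u(x;s+1,\mu)=u(x+1;s,\mu)$, all estimates
below are uniform in $s$.

As long as $u$ increases, Eq.~(\ref{ode}) gives
\begin{align}
H&\equiv u'^2+\mu u^2-\gamma\ln(1+u^2)\nonumber\\
&=-\gamma\int_0^{u^2}\frac{I\,d\zeta}{(1+\zeta)(1+I+\zeta)},\label{H}
\end{align}
where $I$ is evaluated at the point at which $u^2=\zeta$. Thus
$-\gamma\ln(1+I_0)\le H\le0$, and $H$ changes by at most
$\gamma I_0/(1+u^2)$ beyond the level $u$. For $\mu=0$ the solution is
convex and unbounded; this is the edge. We define the 1-periodic function
$h(s)=\lim_{x\to\infty}H|_{\mu=0}$, the {\em pinning range}
$\Delta=\max h-\min h$, and
\begin{equation}\label{M}
M(P)=\frac1{4\gamma}\left(\frac{3\pi^2}{\gamma}\right)^{1/3}
\frac{P^{1/3}}{(\ln P)^{4/3}} .
\end{equation}
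Our results are as follows.

(i) {\em For every $I_0>0$,}
\begin{equation}\label{Delta}
0\le\gamma\ln(1+I_0)-\Delta\le 9I_0\sqrt{\gamma(1+I_0)} .
\end{equation}
{\em Moreover, $\Delta>0$ for all $\gamma>0$ outside a bounded set that has
no accumulation point in $(0,\infty)$.}

(ii) {\em Let $\Delta>0$. As $P\to\infty$, there are at least
$[\Delta-o(1)]M(P)$ stable single-humped odd solitons of power exactly
$P$. The same bound holds for the stable even solitons, and for the
linearly unstable solitons of each type.}

(iii) {\em The widths of all single-humped solitons with power $P$ and
$0<\mu\le\mu_0$ lie in an interval of length $[2\Delta+o(1)]M(P)$. Apart
from a part of length $o(M)$, the stable solitons of each type fill this
interval with spacing at most $2+o(1)$, i.e., one period per side.}

(iv) {\em Each stable soliton in {\rm(ii)} generates spectrally stable
twisted modes with the same $\mu$. The node can be placed at any
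sufficiently distant maximum or minimum of the grating.}

We begin with (i), and set $\mu=0$. For constant $I$, the integral in
Eq.~(\ref{H}) taken over $(0,\infty)$ equals $\ln(1+I)$. The derivative of
its integrand with respect to $I$ lies between $0$ and $(1+\zeta)^{-2}$.
This already gives $\Delta\le\gamma\ln(1+I_0)$. Now choose $s$ so that
$u(x_c)=1$, with $x_c=0$ or $\frac12$. Then
$|I(x)-I(x_c)|\le\pi I_0|x-x_c|$, and
\[
u'^2\ge\gamma\ln\Big(1+\frac{u^2}{1+I_0}\Big)
\ge\frac{\gamma u^2}{(1+I_0)(1+u^2)} .
\]
We write $|x-x_c|$ as an integral of $du/u'$ and exchange the order of
integration. This yields
\begin{multline*}
|h+\gamma\ln a(x_c)|\le\pi I_0\sqrt{\gamma(1+I_0)}\\
\times\left[\int_0^1\frac{u\,du}{\sqrt{1+u^2}}
+\int_1^\infty\frac{du}{u\sqrt{1+u^2}}\right].
\end{multline*}
The bracket is $\sqrt2-1+\ln(1+\sqrt2)<1.3$. Comparing the two choices of
$x_c$ proves Eq.~(\ref{Delta}).

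The function $h$ is also analytic in $(s,\gamma)$. To see this, fix real
parameters and a point $x_0$ at which $u=R$ is large. For nearby complex
parameters, follow the solution along real $x\ge x_0$ while
$|\arg u|\le\pi/4$, ${\rm Re}\,u\ge R/2$ and
$|H|\le\gamma_*\ln(1+I_0)+1$, where $\gamma_*$ is the real value of
$\gamma$. There the relation $u'^2=\gamma\ln(1+u^2)+H$ gives $|u'|\ge1$
and $|\arg u'|\le\pi/8$. So $u$ stays in the sector and ${\rm Re}\,u$
increases. Since $|dH|\le C|u|^{-3}|du|$, the total change of $H$ is
$O(R^{-2})$. The three conditions therefore persist, and $H$ converges
uniformly to an analytic limit. By Eq.~(\ref{Delta}), $\Delta>0$ for all
large $\gamma$. Hence some difference $h(s_1)-h(s_2)$ is a nonzero
analytic function of $\gamma>0$. Its zeros are isolated, which proves (i).

Next we follow the edge into the body of the beam for small $\mu>0$. By
Eq.~(\ref{H}), $u$ is bounded while it increases. It cannot tend to a
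positive constant, because $a$ is not constant. So $u'$ has a first zero
$X$. We put
\begin{gather*}
y=x+s,\qquad \ell=X+s,\qquad A=u(X),\\
\Lambda=\ln A^2,\qquad N=\int_{-\infty}^Xu^2dx,
\end{gather*}
and write $\simeq$ for a ratio that tends to one. Since $u''(X)\le0$, we
have $A^2\ge\gamma/\mu-1-I_0$. Equation~(\ref{H}) then gives
$\mu A^2=\gamma\Lambda+O(1)$. In particular $u''(X)\simeq-\mu A$, so $X$
is a smooth function of $(s,\mu)$.

Let $u_1=A\Lambda^{-1/4}$. For $y\ge0$,
\begin{align*}
c\ln(1+u^2)\le u'^2&\le\gamma\ln(1+u^2), && u\le u_1,\\
u'^2&\simeq\mu(A^2-u^2), && u\ge u_1 .
\end{align*}
The first line follows from Eq.~(\ref{H}) and
$u'^2\ge\gamma\ln[1+u^2/(1+I_0)]-\mu u^2$. The ratio of the last two terms,
$\mu u^2$ over the logarithm, increases with $u$ and is
$O(\Lambda^{-1/2})$ at $u_1$. The second line follows from
$u'^2=\int_{u^2}^{A^2}[\mu-\gamma/(a+\zeta)]\,d\zeta$. Integrating
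$dy=du/u'$ gives $1+y\le Cu/\sqrt{\ln(1+u^2)}$, and therefore
\begin{equation}\label{growth}
u\ge c(1+y),\qquad (1+y)u'\le Cu,\qquad 0\le y\le\ell .
\end{equation}
These bounds also hold at $\mu=0$, with $\ell=\infty$. The same
integration gives, as $\mu\to0$ at fixed $t=\sqrt\mu\,y\in(0,\pi/2)$,
\begin{equation}\label{body}
\begin{gathered}
u\simeq A\sin t,\qquad u'\simeq A\sqrt\mu\cos t,\\
\ell\simeq\frac{\pi}{2\sqrt\mu},\qquad N\simeq\frac{A^2\ell}{2}.
\end{gathered}
\end{equation}

The key step is to find how $X$ and $N$ respond to $s$ and $\mu$. Let
$g=\partial_su/u$ and $k=\partial_\mu u/u$. We treat them together, writing
$(q,j)$ for $(g,0)$ or $(k,1)$. The function $\omega=uq$ solves
$\omega''=f_u\omega-ju$. Define
\begin{gather*}
\rho=\frac{2\gamma u^4}{(a+u^2)^2},\qquad
V=u'\omega'-u''\omega+\frac j2u^2,\\
B=u'^2-uu''=\gamma\ln(1+u^2)+O(1).
\end{gather*}
Direct differentiation yields
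\begin{gather}
u^2q'=-\int_{-\infty}^x(ju^2+\rho q)\,dx,\label{id1}\\
uu'q'+Bq=V-\frac j2u^2,\quad
V'=\frac{\gamma a'u^2q}{(a+u^2)^2}.\label{id2}
\end{gather}
The tail $y<0$ contributes $O(1)$ to every integral below.

By Eq.~(\ref{growth}), we can fix $y_0$ such that $B\ge1$ for $y\ge y_0$
and $\int_{y_0}^\ell\gamma|a'|u^{-2}dy\le\frac12$. On any interval
$[y_0,y_1]$ we then have $|V|\le C+\frac12\max|q|$. If the maximum of $|q|$
is not at $y_0$, then $qq'\ge0$ at the maximum, and Eq.~(\ref{id2}) gives
$B|q|\le|V|+ju^2/2$ there. Since $u^2/B\le C/\mu$, we conclude that
\begin{equation}\label{apriori}
|g|\le C,\qquad |k|\le C/\mu,\qquad 0\le y\le\ell .
\end{equation}

For $q=g$, it follows that $V'=O[(1+y)^{-2}]$ and
$\partial_sH=2V+O(u^{-2})$. Hence $V\to h'(s)/2$ along the edge $\mu=0$.
By continuity in $\mu$ at fixed $y$, the same limit holds as $y\to\infty$
and $\mu\to0$ jointly. Equations~(\ref{growth}) and (\ref{id1}) give
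$|uu'g'|\le C$, so Eq.~(\ref{id2}) improves the bound on $g$ to
$|g|\le C/\ln(1+u^2)$. Inserting this bound in Eq.~(\ref{id1}), we find
\begin{equation}\label{gprime}
|u^2g'|\le\frac{C(1+y)}{\ln(2+y)} .
\end{equation}
Thus $uu'g'\to0$, and Eq.~(\ref{id2}) gives
\begin{equation}\label{glim}
Bg\to\tfrac12h'(s)\qquad(y\to\infty,\ \mu\to0),
\end{equation}
uniformly in $s$. This includes the case $\mu=0$.

For $q=k$, Eq.~(\ref{apriori}) gives $V=O(1/\mu)$ and
$\int\rho k\,dx=O[(1+y)/\mu]$. Since $1/\mu=o(A^2)$,
Eqs.~(\ref{id1}) and (\ref{id2}) reduce to
\[
Bk=-\frac{u^2}2+\frac{u'}{u}\int_{-\infty}^xu^2dx+o(A^2).
\]
By Eq.~(\ref{body}), $\mu k\to\frac12(t\cot t-1)$. We have
$u^2|g|\le CA^2/\Lambda$ and $u^2|k|\le CA^2/\mu$, so dominated convergence
gives
\begin{align*}
2\int_{-\infty}^Xu^2g\,dx&=[h'+o(1)]\frac{N}{\gamma\Lambda},\\
2\int_{-\infty}^Xu^2k\,dx&\simeq-\frac{N}{2\mu}.
\end{align*}
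Differentiating $u'(X)=0$ with respect to either parameter gives
$\partial X=(u^2q'/B)|_X$, and
$\partial N=2\int_{-\infty}^Xu^2q\,dx+A^2\partial X$. Here
$B(X)\simeq\gamma\Lambda$ and $\ln\ell\simeq\Lambda/2$. With
Eqs.~(\ref{id1}) and (\ref{gprime}), we obtain
\begin{equation}\label{deriv}
\begin{aligned}
X_s&=O(\ell/\Lambda^2), & X_\mu&\simeq-\frac{\ell}{2\mu},\\
N_s&=[h'+o(1)]\frac{N}{\gamma\Lambda},\quad &
N_\mu&\simeq-\frac{3N}{2\mu}.
\end{aligned}
\end{equation}

Now fix a large power $P$. Since $N_\mu<0$ and $N\to\infty$ as $\mu\to0$,
the condition $2N=P$ selects one $\mu\in(0,\mu_0]$ for each $s$. Let
$X_P(s)$ be the resulting value of $X$. Equation~(\ref{body}) gives
$P\simeq4\gamma\Lambda\ell^3/\pi^2$ and $\Lambda\simeq\frac23\ln P$, so
that $\ell/(3\gamma\Lambda)\simeq M(P)$. By Eq.~(\ref{deriv}),
\begin{equation}\label{lever}
X_P'(s)=X_s-\frac{X_\mu N_s}{N_\mu}=-[h'(s)+o(1)]\,M(P).
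\end{equation}
Thus, at fixed power, moving the edge within one cell moves the peak
across many cells. Whenever $X_P(s)\in\frac12\mathbb Z$, reflection about
$X_P$ produces a single-humped soliton of power $P$. All such solitons
with $0<\mu\le\mu_0$ arise in this way. Different $s\in[0,1)$ give
different solitons, since $s$ fixes the position of the left edge in its
cell.

It remains to decide which of these solitons are stable. Assume
$\Delta>0$. Let $S$ be the set of $s$ for which $h'(s)>0$ and
$\phi(x;s,0)>0$ for all $x$. By Eq.~(\ref{glim}) for large $y$, and by
continuity for bounded $y$, the set $S$ is open. For the same reasons, if
$s$ lies in a compact subset of $S$ and $\mu$ is small, then $\phi>0$ on
$(-\infty,X]$. We claim that {\em every noncritical value $\eta$ of $h$ is
attained on $S$}.

To prove the claim, set $\mu=0$. Along an edge,
$u'^2=\gamma\ln(1+u^2)+h+O(u^{-2})$. If $h(s)\ge h(\tilde s)+\delta$ with
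$\delta>0$, the values of $dx/du$ for the two edges differ by at least
$c\delta(\ln u)^{-3/2}$ at large $u$, and this is not integrable. So the
edge $s$ reaches high levels earlier than the edge $\tilde s$, by a margin
that tends to infinity. This ordering is uniform for bounded $s$ and
$\tilde s$.

Choose $s_1,s_2,s_3$ with $h(s_1)<h(s_3)=\eta<h(s_2)$. After adding a large
integer to $s_2$, we have $u(x;s_1)<u(x;s_2)$ for all $x$. This follows
from the ordering for $u\ge\frac12$, and from $\phi>0$ in the tail. For
large $b$, the value $u(b;s_3)$ lies strictly between these two solutions
at $b$. We minimize
\[
\int_{-\infty}^b\big[v'^2+\gamma\ln(1+v^2/a)\big]dx
\]
over $v\in H^1$ with $u(x;s_1)\le v\le u(x;s_2)$ and $v(b)=u(b;s_3)$.
Because both obstacles solve Eq.~(\ref{ode}), so does the minimizer; this
is the variational form of the method of sub- and
supersolutions~\cite{str}. The minimizer cannot touch an obstacle, by
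uniqueness for the initial-value problem. It therefore equals $u(x;s_b)$
for some $s_b\in(s_1,s_2)$, and its second variation is nonnegative on
$H^1_0(-\infty,b)$.

Consequently $\phi(x;s_b)$ has no zero in $(-\infty,b)$. Otherwise $\phi$,
cut off at that zero, would be a minimizer of the second variation with a
corner. Let $s_b\to s_*$ along a sequence $b\to\infty$. The limit
$\phi(x;s_*)$ is nonnegative and nontrivial, hence positive. The ordering
and $u(b;s_b)=u(b;s_3)$ force $h(s_*)=\eta$. Finally, Eq.~(\ref{glim})
gives $h'(s_*)\ge0$, and $h'(s_*)\ne0$ because $\eta$ is noncritical. So
$s_*\in S$, as claimed.

Consider now a soliton with $s$ in a compact subset of $S$, and with $P$
large. Its linearization involves $L_+=-\partial_x^2+f_u$ and
$L_-=-\partial_x^2+f/u$. Both have positive essential spectrum, and
$L_-\ge0$ with kernel spanned by $u$. We use the
Grillakis--Shatah--Strauss form~\cite{gss} of the Vakhitov--Kolokolov
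criterion: the soliton is stable if $L_+$ has exactly one negative
eigenvalue, has no kernel, and $dP/d\mu<0$ along the soliton branch.

For $v$ of compact support with $v(X)=0$,
\[
\int_{-\infty}^X(v'^2+f_uv^2)\,dx
=\int_{-\infty}^X\phi^2[(v/\phi)']^2dx\ge0,
\]
and the same holds to the right of $X$. Hence $L_+$ has at most one
negative eigenvalue. It has exactly one, since
$\langle L_+u,u\rangle=-\int\rho\,dx<0$. An element of its kernel would be
symmetric or antisymmetric about $X$, and proportional to $\phi$ for
$x\le X$. This is impossible, because $\phi(X)>0$ and, by
Eq.~(\ref{id1}), $\phi'(X)<0$. The last inequality also gives $X_s<0$.
Along the branch $X={\rm const}$, therefore,
\[
\frac12\frac{dP}{d\mu}=N_\mu-\frac{N_sX_\mu}{X_s}
=\frac{N_\mu}{X_s}\,X_P'(s)<0 ,
\]
and the soliton is stable.

The analytic function $h$ has finitely many critical values. By the claim,
for any $\delta>0$ there are finitely many disjoint compact intervals in
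$S\cap(0,1)$ whose images under $h$ cover its range up to a set of length
$\delta$. By Eq.~(\ref{lever}), $X_P$ passes on these intervals through at
least $[\Delta-\delta-o(1)]M$ integers, counted with multiplicity, and the
same bound holds for half-integers. This proves the count of stable
solitons in (ii).

On compact intervals where $h'<0$, Eq.~(\ref{glim}) gives $\phi(X)<0$. So
$\phi$ has a zero before $X$, and $L_+$ has an antisymmetric negative
direction in addition to $u$. Two negative eigenvalues of $L_+$, together
with $L_-\ge0$, imply a real unstable eigenvalue~\cite{gri}. The integral
of $|h'|$ over the part of a period where $h'<0$ is at least $\Delta$, and
this completes (ii).

By Eq.~(\ref{lever}), the width $2(X_P+s)$ equals $-2[h(s)+o(1)]M$ plus a
term that depends only on $P$. Successive solitons of one type on the
stable intervals differ by $1$ in $X_P$ and by $O(1/M)$ in $s$. This proves
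(iii).

Twisted modes follow by a standard gluing argument (cf.
Refs.~\cite{aw,bdr}); the new ingredient is the supply of stable lobes.
Fix one of the stable solitons $u$, and take a large $b\in\frac12\mathbb Z$.
The potentials of $L_\pm$ exceed a positive constant outside a bounded
set. A normalized sequence on $(-\infty,b)$ on which the quadratic form
tends to zero or is negative must therefore have a nonzero weak limit as
$b\to\infty$. We use this to transfer spectral bounds from the line to the
half-line. First, $L_+$ is uniformly invertible under the Dirichlet
condition at $b$. The contraction principle then gives a solution $u_b$ of
Eq.~(\ref{ode}) with $u_b(b)=0$ and $\|u_b-u\|_{H^1(-\infty,b)}\to0$. Its
antisymmetric extension about $b$ is the twisted mode.

Second, the criterion above makes $L_\pm$ positive definite on $u^\perp$.
Hence the operators linearized about $u_b$ satisfy, on $H^1(-\infty,b)$,
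\begin{equation}\label{coer}
L_\pm+C_1\langle\cdot,\chi\rangle\chi\ge\kappa>0
\end{equation}
for every normalized $\chi$ close to $u/\|u\|$, with $C_1$ and $\kappa$
independent of $b$. The stability problem $\lambda v=L_-w$,
$\lambda w=-L_+v$ has purely imaginary essential spectrum. It splits into
Dirichlet and Neumann problems at $b$. In the Dirichlet problem we take
$\chi=u_b/\|u_b\|$. Then $L_\pm>0$ on $\chi^\perp$, so that $u_b$ is the
ground state of $L_-$. For $\lambda\ne0$ we have $v\perp\chi$ and
$\langle L_+v,v\rangle=-\lambda^2\langle L_-^{-1}v,v\rangle$, whence
$\lambda^2<0$.

In the Neumann problem, the lowest eigenvalue $-\epsilon$ of $L_-$ is
strictly below the Dirichlet one, so $\epsilon>0$. As $b\to\infty$, we have
$\epsilon\to0$, and the normalized eigenfunction $\chi$ tends to $u/\|u\|$.
Put $\tau=\kappa^2/2$. By Eq.~(\ref{coer}), for large $b$,
\[
Q\equiv L_+-\tau L_-^{-1}\ge
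L_++\frac\tau\epsilon\langle\cdot,\chi\rangle\chi-\frac\kappa2
\ge\frac\kappa2 .
\]
The equation $L_+v=-\lambda^2L_-^{-1}v$ now gives
$\lambda^2=-\tau-1/\theta$, where $\theta$ is an eigenvalue of the
self-adjoint operator $T=Q^{-1/2}L_-^{-1}Q^{-1/2}$. If $\theta>0$, then
$\lambda^2<0$. The operator $T$ has exactly one negative eigenvalue. It
satisfies $1+\tau\theta<0$, because $L_+=Q^{1/2}(1+\tau T)Q^{1/2}$ is
negative on $u_b$. So again $\lambda^2<0$, which proves (iv).

These results have three limitations. We have not shown that the
exceptional set in (i) is empty, although Eq.~(\ref{Delta}) excludes it for
$\gamma>81I_0^2(1+I_0)/\ln^2(1+I_0)$. We have not estimated the power at
which the asymptotic count sets in. Finally, the peak intensities here far
exceed $I_0$, whereas Ref.~\cite{nesh} neglects the action of the probe on
the grating for a weaker probe. The statements are exact for
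Eq.~(\ref{model}), but applying them to a crystal requires that this action
remain small.

In conclusion, the stability of a strongly saturated soliton in an
optically-induced grating is decided by the position of its edges within a
cell, whichever symmetry the soliton has. At a single large power, odd and
even solitons are each stable for at least $[\Delta-o(1)]M(P)$ different
profiles, and these fill essentially the whole admissible range of widths.

\end{document}
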